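\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{exam}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\def\phi{\varphi}
\newcommand{\BL}{\mathsf{BL}}
\newcommand{\GBL}{\mathbf{GBL}}
\newcommand{\Luk}{\textsf{\L}}
\newcommand{\To}{\Rightarrow}
\newcommand{\mon}{\mathbin{\dot{-}}}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\newcommand{\dom}{\succcurlyeq}
\newcommand{\rl}[3]{\dfrac{#1}{#2}\,{\scriptstyle(#3)}}

\begin{document}

\title{Universal Proof Theory: Hypersequent Calculi for Basic Logic and Its Extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
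We present a finite cut-free hypersequent calculus with the subformula property for H\'ajek's basic logic $\BL$, the logic of continuous t-norms. It uses ordinary hypersequents and has no side conditions, which answers a question that has been open for over twenty years. We then settle the existence of finite \emph{semi-analytic} hypersequent calculi for all finitely axiomatizable extensions of $\BL$. The answer depends on how a sequent is read. On the positive side, if both of its sides are read as sums, every such logic has a calculus. On the negative side, under the standard formula interpretation, a calculus exists exactly when the logic proves $p^n\to p^{n+1}$ for some $n$. In particular, under that interpretation, $\BL$, \L ukasiewicz logic and product logic have no finite hypersequent calculus with the subformula property, even if arbitrary structural rules and analytic cuts are allowed.
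\end{abstract}

\section{Introduction}

When a long search for a well-behaved proof system fails, either the system has been overlooked or it does not exist. Telling these cases apart is the \emph{existence problem} of universal proof theory. Building on Iemhoff \cite{Iem}, Akbar Tabatabai and Jalali \cite{ATJ} isolated a broad class of sequent calculi, called semi-analytic, and proved that their logics have Craig interpolation. One consequence is that no consistent extension of H\'ajek's basic logic $\BL$, with three possible exceptions, has such a calculus. They left hypersequents and analytic cuts for future work.

For fuzzy logics, hypersequents are the decisive case. There are cut-free hypersequent calculi for G\"odel logic $\mathsf G$ \cite{Avr}, for $\mathsf{MTL}$ \cite{BCM}, for \L ukasiewicz logic $\Luk$ \cite{MOG} and for product logic $\mathsf P$ \cite{MOGP}. The missing case is $\BL$ itself \cite{Haj}, the logic of all continuous t-norms \cite{CEGT}. The problem of finding a calculus for it was raised in \cite[Section 8]{MOG} and is discussed in \cite{BM,CFM}. The known systems use other formalisms. There are tableaux \cite{Kul,MPT}. There is the relational hypersequent system of Bova and Montagna \cite{BM}, which has infinitely many kinds of sequent arrow and checks its leaves by a separate algorithm. There is also Vetterlein's relational system \cite{Vet} for an expansion of $\BL$ by a new connective. In the opposite direction, it is known that analytic \emph{structural} rules in the sense of \cite{CGT}, added to the usual logical rules, cannot capture $\BL$, $\Luk$ or $\mathsf P$, since their varieties are not closed under completions \cite{KL}. That argument does not cover other logical rules or analytic cuts.

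In this paper, we solve the existence problem for finite hypersequent calculi over $\BL$. We keep only the variable condition of \cite{ATJ} and drop every other restriction on the shape of a rule. We consider two readings of a sequent. The \emph{standard} reading is the formula interpretation used in \cite{ATJ}. The \emph{additive} reading compares the sums of the degrees of falsity on the two sides. They agree when the succedent consists of one formula.

On the positive side, we give a calculus $\GBL$ that is sound and complete for $\BL$ under the additive reading (Theorem \ref{thm:GBL}). It has the subformula property and admits cut. Its main new ingredients are two structural rules of cancellation and a left rule for fusion. We then show that every finitely axiomatizable extension of $\BL$ is captured by adding finitely many semi-analytic rules to $\GBL$ (Theorem \ref{thm:ext}).

On the negative side, we show that the standard reading has to be abandoned. Suppose that an extension of $\BL$ proves none of the formulas $p^n\to p^{n+1}$. Then, for every finite calculus for it under the standard reading, there is a valid sequent all of whose proofs contain a formula mixing the variables of different formulas of that sequent (Theorem \ref{thm:neg}). All remaining finitely axiomatizable extensions do have a finite semi-analytic calculus under the standard reading (Theorem \ref{thm:potent}).

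Several ideas are borrowed. Reading sequents as sums, together with the rules $(w)$, $(mix)$, $(split)$ and $(R{\to})$ below, comes from Metcalfe, Olivetti and Gabbay \cite{MOG,MOGP}. Sums within one component of an ordinal sum occur in \cite{BM}. Proving cut-free completeness through upper and lower bounds on truth values goes back to Sch\"utte \cite{Sch} and Okada \cite{Oka}. Using a long cycle of equations to defeat every finite set of rules follows Scott and Suppes \cite{SS}.

\section{Preliminaries}

Formulas are built from atoms with $\wedge,\vee,*,\to,\top,\bot$. We abbreviate $\phi\to\bot$ by $\neg\phi$, $(\phi\to\psi)\wedge(\psi\to\phi)$ by $\phi\leftrightarrow\psi$, and the fusion of $n$ copies of $\phi$ by $\phi^n$. By an \emph{extension} of $\BL$ we mean a consistent axiomatic extension. An extension $L$ is \emph{potent} if $p^n\to p^{n+1}\in L$ for some $n\ge1$. An \emph{$L$-chain} is a nontrivial totally ordered BL-algebra validating $L$. We use the completeness and local deduction theorems in the following form.

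\begin{thm}[{\cite[Chapter 2]{Haj}}]\label{thm:hajek}
A formula belongs to an extension $L$ iff it is valid in all $L$-chains. If every valuation in a $\BL$-chain that makes $\phi_1,\dots,\phi_n$ true also makes $\psi$ true, then $\phi_1^k*\dots*\phi_n^k\to\psi\in\BL$ for some $k$.
\end{thm}

\subsection{Layered monoids}

We write chains additively. An element measures \emph{falsity}, so $0$ means true and the order is the reverse of the usual one.

\begin{dfn}
Let $(V_i)_{i\in I}$ be nontrivial totally ordered abelian groups, indexed by a totally ordered set. Their \emph{layered monoid} $M$ consists of $0$ and the disjoint union of the sets $\{x\in V_i\mid x>0\}$, called the \emph{levels}. Write $\ell(x)=i$ if $x$ is in the $i$-th level, and let $\ell(0)$ lie below all of $I$. Elements are ordered first by $\ell$ and then within their group. If $x$ and $y$ are in the same level, $x+y$ is their group sum. Otherwise it is $\max(x,y)$. Put $y\mon x=0$ if $y\le x$. If $x<y$, put $y\mon x=y-x$ when $\ell(x)=\ell(y)$, and $y\mon x=y$ otherwise.
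\end{dfn}

A finite sum is the group sum of its terms of highest level. Hence $+$ is associative, commutative and monotone. We identify the zero of each $V_i$ with $0$.

\begin{lem}\label{lem:arith}
In a layered monoid:
\begin{itemize}
\item[$(i)$] if $x+z\ge y+z$ and $\ell(z)\le\max(\ell(x),\ell(y))$, then $x\ge y$;
\item[$(ii)$] if $x<y$ and $x'<y'$, then $x+x'<y+y'$;
\item[$(iii)$] $z+y=z$ iff $y=0$ or $\ell(y)<\ell(z)$;
\item[$(iv)$] $x+(y\mon x)=\max(x,y)$, and $\ell(y\mon x)=\ell(y)$ if $x<y$.
\end{itemize}
\end{lem}
\begin{proof}
For $(i)$, suppose $x<y$. Then $\ell(x),\ell(z)\le\ell(y)$. Computing in the group of $y$, with elements of lower levels counted as $0$, gives $x+z<y+z$. For $(ii)$, assume $y'\le y$ by symmetry. Then $x+x'\le x+y'<y+y'$ by $(i)$. The rest is immediate.
\end{proof}

\begin{dfn}
A \emph{capped monoid} is a layered monoid $M$ with a highest level, in which some levels, including the highest, have a distinguished element called the \emph{cap}. Let $\fl x$ be the minimum of $x$ and the cap of its level, or $x$ itself if there is no such cap. The \emph{chain of $M$} is $A=\{x\in M\mid\fl x=x\}$, where $\top$ is $0$, $\bot$ is the highest cap, and
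\[
x\wedge y=\max(x,y),\quad x\vee y=\min(x,y),\quad x*y=\fl{x+y},\quad x\to y=y\mon x.
\]
\end{dfn}

Note that $\fl x$ is the greatest element of $A$ below $x$.

\begin{thm}[\cite{AM,BF,Cha}]\label{thm:AM}
Up to isomorphism, the $\BL$-chains are exactly the chains of capped monoids.
\end{thm}

This restates the theorem of Aglian\`o and Montagna that the $\BL$-chains are the ordinal sums of totally ordered Wajsberg hoops with a bounded first summand. Each summand is either an interval or the cone of a totally ordered abelian group, and corresponds to a capped or an uncapped level, respectively.

A \emph{model} is a capped monoid with a valuation $v$ of formulas in its chain. It is an \emph{$L$-model} if the chain validates $L$. For a multiset $\Gamma$, let $v(\Gamma)$ be the sum in $M$ of the values of its members. This sum may exceed a cap.

\section{Semi-analytic Hypersequent Calculi}

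A \emph{sequent} $\Gamma\To\Delta$ is a pair of finite multisets of formulas. A \emph{hypersequent} $S_1\mid\dots\mid S_n$ is a finite nonempty set of sequents, called its \emph{components}. A \emph{meta-sequent} may also contain multiset variables, called \emph{contexts}. A \emph{rule} has premises $H_1,\dots,H_n$ and a conclusion $H_0$, all finite nonempty sets of meta-sequents. It is an \emph{axiom} if $n=0$. Its \emph{instances} are
\[
\frac{H'\mid\sigma(H_1)\quad\cdots\quad H'\mid\sigma(H_n)}{H'\mid\sigma(H_0)},
\]
where $\sigma$ replaces atoms by formulas and contexts by multisets, and $H'$ is any finite set of sequents. The members of the sets $\sigma(H_i)$ are the \emph{active} components.

A \emph{calculus} is a \emph{finite} set of rules. In a \emph{single-conclusion} calculus, only instances with at most one formula in each succedent are allowed. External contraction is built into these definitions. External weakening is admissible, since a component can be added throughout a proof.

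\begin{dfn}
A rule is \emph{semi-analytic} if every context in a premise occurs in the conclusion, and every formula in a premise either has no atoms or has all its atoms in a single formula of the conclusion. A calculus is semi-analytic if its rules are. A proof is \emph{local} if every formula in it either has no atoms or has all its atoms in a single formula of the last hypersequent.
\end{dfn}

\begin{rem}
This covers the semi-analytic rules and focused axioms of \cite{ATJ}. In addition, a rule may have several main formulas, and contexts may be repeated, exchanged between components, or moved across the arrow. Every proof in a semi-analytic calculus is local. So is every proof with the subformula property, even if it uses cuts. Unlike \cite{ATJ}, we must require finiteness, as otherwise all valid hypersequents could be taken as axioms.
\end{rem}

\begin{dfn}
Let $I(\Gamma\To\Delta)$ be $\gamma\to\delta$, where $\gamma$ is the fusion of $\Gamma$ (or $\top$ if $\Gamma$ is empty). The formula $\delta$ is $\bot$ if $\Delta$ is empty, $\phi$ if $\Delta=\{\phi\}$, and $\neg(\neg\phi_1*\dots*\neg\phi_n)$ if $\Delta=\{\phi_1,\dots,\phi_n\}$ with $n\ge2$. In a model, $\Gamma\To\Delta$ is
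\begin{itemize}
\item true under the \emph{standard reading} if $v(I(\Gamma\To\Delta))=0$;
\item true under the \emph{additive reading} if $v(\Gamma)\ge v(\Delta)$.
\end{itemize}
A hypersequent is true if some component is. A \emph{standard} (resp.\ \emph{additive}) \emph{calculus for $L$} proves exactly the hypersequents that are true in all $L$-models under the standard (resp.\ additive) reading. For a single-conclusion calculus, this is required only of single-conclusion hypersequents. Given a reading, a rule is \emph{sound for $L$} if its instances preserve truth in each $L$-model.
\end{dfn}

\begin{rem}\label{rem:agree}
The fusion of $\Gamma$ has value $\fl{v(\Gamma)}$, so the two readings agree on sequents $\Gamma\To\phi$. Hence a calculus for $L$ of either kind proves $\Gamma_1\To\phi_1\mid\dots\mid\Gamma_n\To\phi_n$ iff $\bigvee_i I(\Gamma_i\To\phi_i)\in L$.
\end{rem}

All our completeness proofs start with the following lemma.

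\begin{lem}\label{lem:max}
Let $G$ be a calculus and $\mathcal S$ a set of sequents, single-conclusion if $G$ is. Let $H\subseteq\mathcal S$ be unprovable in $G$. Then there is a subset of $\mathcal S$, whose members are said to \emph{hold}, with two properties. No component of $H$ holds. In every instance of a rule with active components in $\mathcal S$, if each premise has an active component that holds, so does the conclusion.
\end{lem}
\begin{proof}
By Zorn's lemma, take a maximal $\mathcal F$ with $H\subseteq\mathcal F\subseteq\mathcal S$ that contains no provable hypersequent. Say that $S$ holds if $S\in\mathcal S\setminus\mathcal F$. For such an $S$, some $H'\mid S$ with $H'\subseteq\mathcal F$ is provable. Thus, if each premise has an active component that holds, external weakening makes all premises provable with a common side part $H'\subseteq\mathcal F$. Then $H'\mid\sigma(H_0)$ is provable, so $\sigma(H_0)\not\subseteq\mathcal F$.
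\end{proof}

\section{A Cut-free Calculus for Basic Logic}\label{sec:GBL}

In this section and the next, we use the additive reading. The calculus $\GBL$ is given in Table \ref{tab:GBL}. By inspection, it has the subformula property.

\begin{table}[t]
\begin{gather*}
p\To p\qquad\qquad {}\To{}\qquad\qquad \bot\To p\qquad\qquad {}\To\top\\[8pt]
\rl{\Gamma\To\Delta}{\Gamma,\Pi\To\Delta}{w}\qquad
\rl{\Gamma\To\Delta\quad\Pi\To\Sigma}{\Gamma,\Pi\To\Delta,\Sigma}{mix}\qquad
\rl{\Gamma,\Pi\To\Delta,\Sigma}{\Gamma\To\Delta\mid\Pi\To\Sigma}{split}\\[8pt]
\rl{\Gamma,\Pi\To\Pi,\Delta}{\Gamma\To\Delta\mid\Pi\To\Pi,\Delta}{can}\qquad\qquad
\rl{\Pi\To\Pi,\Pi}{{}\To\Pi}{ide}\\[8pt]
\rl{\Gamma,p_i\To\Delta}{\Gamma,p_1\wedge p_2\To\Delta}{L\wedge}\qquad\qquad
\rl{\Gamma\To p,\Delta\quad\Gamma\To q,\Delta}{\Gamma\To p\wedge q,\Delta}{R\wedge}\\[8pt]
\rl{\Gamma,p\To\Delta\quad\Gamma,q\To\Delta}{\Gamma,p\vee q\To\Delta}{L\vee}\qquad\qquad
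\rl{\Gamma\To p_i,\Delta}{\Gamma\To p_1\vee p_2,\Delta}{R\vee}\\[8pt]
\rl{\Gamma\To p,\Delta\quad\Pi,q\To\Sigma}{\Gamma,\Pi,p\to q\To\Delta,\Sigma}{L\to}\qquad\qquad
\rl{\Gamma\To\Delta\quad\Gamma,p\To q,\Delta}{\Gamma\To p\to q,\Delta}{R\to}\\[8pt]
\rl{\Gamma\To\Delta\quad\Gamma,p,q\To r,\Delta}{\Gamma,p*q\To r,\Delta}{L*}\qquad\qquad
\rl{\Gamma\To p,q,\Delta}{\Gamma\To p*q,\Delta}{R*}
\end{gather*}
\caption{The calculus $\GBL$. Capital Greek letters are contexts, and $i\in\{1,2\}$.}\label{tab:GBL}
\end{table}

\begin{exam}
Divisibility, the axiom that separates $\BL$ from $\mathsf{MTL}$, has a short proof. The axioms, $(mix)$ and $(L\wedge)$ give $p\wedge q\To p$ and $p\wedge q,p\To q,p$. From these, $(R{\to})$ gives $p\wedge q\To p\to q,p$. Then $(R*)$ gives $p\wedge q\To p*(p\to q)$.
\end{exam}

\begin{lem}\label{lem:sound}
The rules of $\GBL$ are sound for $\BL$.
\end{lem}
\begin{proof}
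We identify formulas and multisets with their values. The axioms, $(w)$, $(mix)$, $(R*)$ and the lattice rules follow from monotonicity. The rules $(split)$, $(ide)$ and $(L{\to})$ follow from parts $(ii)$, $(iii)$ and $(iv)$ of Lemma \ref{lem:arith}, respectively.

For $(can)$, if $\ell(\Pi)\le\ell(\Delta)$, then $\Gamma\ge\Delta$ by Lemma \ref{lem:arith}$(i)$. Otherwise $\Pi=\Pi+\Delta$.

For $(R{\to})$, the first premise suffices if $q\le p$. Otherwise let $x=q\mon p$. The second premise says $\Gamma+p\ge(x+\Delta)+p$, and $p$ cancels because $\ell(p)\le\ell(x)$.

For $(L*)$, the second premise suffices unless $p+q$ exceeds the cap $c$ of its level, in which case $p*q=c$. If $\ell(r)\le\ell(c)$, then $r\le c$, and the first premise gives $\Gamma+c\ge r+\Delta$. If $\ell(r)>\ell(c)$, the second premise forces $\ell(\Gamma)>\ell(c)$. Hence $\Gamma+c=\Gamma+p+q\ge r+\Delta$.
\end{proof}

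\subsection{Completeness}\label{sub:compl}

Throughout this subsection, $G$ is any calculus containing $\GBL$ and $H$ is a hypersequent unprovable in $G$. Let $\Phi$ be a set closed under subformulas that contains $\bot$ and the formulas of $H$. All formulas below are in $\Phi$. Apply Lemma \ref{lem:max} to the set of sequents over $\Phi$, and write $\Gamma\Vdash\Delta$ if $\Gamma\To\Delta$ holds.

Call $\phi$ \emph{proper} if $\nVdash\phi$, and call a multiset proper if all its members are. Some formula is proper, since otherwise every sequent would hold, by the empty axiom, $(mix)$ and $(w)$. We first show that $\Vdash$ is closed under a restricted cut.

\begin{lem}\label{lem:cut}
Let $\Sigma$ be proper. If $\Vdash\Sigma$, then $\Sigma$ is empty. If $\Gamma\Vdash\Sigma$ and $\Gamma',\Sigma\Vdash\Delta$, then $\Gamma,\Gamma'\Vdash\Delta$.
\end{lem}
\begin{proof}
The first claim follows by repeated use of $(split)$. The second follows from $(w)$ if $\Sigma$ is empty, so assume it is not. By $(mix)$, we have $\Gamma,\Gamma',\Sigma\Vdash\Sigma,\Delta$. By $(can)$, either we are done or $\Sigma\Vdash\Sigma,\Delta$. In the latter case, mixing with $\Gamma\Vdash\Sigma$ gives $\Gamma,\Sigma\Vdash\Sigma,\Sigma,\Delta$. By $(split)$, either $\Gamma\Vdash\Delta$ or $\Sigma\Vdash\Sigma,\Sigma$. The second alternative gives $\Vdash\Sigma$ by $(ide)$, which is impossible. So $\Gamma\Vdash\Delta$, and we apply $(w)$.
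\end{proof}

\begin{lem}\label{lem:monoid}
There are a layered monoid $M$ and a map $\Sigma\mapsto[\Sigma]$ from proper multisets to $M$, taking unions to sums and $\varnothing$ to $0$, such that $\Sigma\Vdash\Delta$ iff $[\Sigma]\ge[\Delta]$ for proper $\Sigma,\Delta$. Every element of a level is a difference $[\Sigma]-[\Pi]$ of two elements of that level.
\end{lem}
\begin{proof}
On proper multisets, $\Vdash$ is reflexive by the axioms and $(mix)$, transitive by Lemma \ref{lem:cut}, and compatible with unions by $(mix)$. It is total, by $(split)$ applied to $\Sigma,\Delta\Vdash\Delta,\Sigma$. The quotient is therefore a totally ordered commutative monoid $S$. By $(w)$, the class $0$ of $\varnothing$ is its least element. The rules $(can)$ and $(ide)$ give:
\begin{itemize}
\item[(a)] if $x+z\ge y+z$, then $x\ge y$ or $z=z+y$;
\item[(b)] if $x=x+x$, then $x=0$.
\end{itemize}
For nonzero $x,y$, write $x\ll y$ if $x+y=y$. By (b), this implies $x<y$. If $x\ll z$ and $y\ne0$, then (a) applied to $y+z=(x+y)+z$ gives $x\ll y$ or $y\ll z$. So $\ll$ is a strict weak order. That is, $S\setminus\{0\}$ splits into classes $S_i$, indexed by a totally ordered set, such that $x\ll y$ iff the class of $x$ precedes that of $y$. The sum of two elements of different classes is thus the larger one.

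Let $x,y\in S_i$. We cannot have $x+y\ll x$, as $x\le x+y$. If $x\ll x+y$, then $x+y=(x+x)+y$, so (a) gives $x=x+x$ or $x\ll y$, and both are false. Hence $x+y\in S_i$. By (a), inequalities can be cancelled within $S_i$. Also $x<x+y$, since $y\ll x$ fails. Therefore $S_i$ embeds in the strictly positive part of its totally ordered group of differences $V_i$. Take for $M$ the layered monoid of these groups.
\end{proof}

The elements $[\phi]$ with $\phi$ proper are called \emph{formula values}. They are nonzero, and every level contains one. Put $[\phi]=0$ if $\phi$ is not proper, and extend $[\cdot]$ to all multisets by sums. Formulas that are not proper can be added to any succedent by $(mix)$, so
\begin{equation}\label{eq:basic}
\text{if $\Sigma$ is proper and $[\Sigma]\ge[\Delta]$, then $\Sigma\Vdash\Delta$.}
\end{equation}
An element of $M$ need not be the value of a multiset, but it can be described by a pair of multisets, one on each side of the arrow.

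\begin{dfn}
A \emph{representation} of $x\in M$ is a pair $(\Pi,\Sigma)$ of proper multisets with $[\Pi]+x=[\Sigma]$ and $\ell([\Pi])\le\ell(x)$. We write $\Gamma\dom x$ if $\Lambda,\Gamma\Vdash\Delta$ whenever $\Lambda$ is proper and $[\Lambda]+x\ge[\Delta]$.
\end{dfn}

Every $x$ has a representation, and $\ell([\Sigma])=\ell(x)$ in each. By \eqref{eq:basic} and $(w)$, we always have $\Gamma\dom0$. Clearly $\Gamma\dom x\ge y$ implies $\Gamma\dom y$.

\begin{lem}\label{lem:rep}
Let $(\Pi,\Sigma)$ be a representation of $x$.
\begin{itemize}
\item[$(i)$] If $[\Delta]\le x$, then $\Sigma\Vdash\Delta,\Pi$. If $\Sigma\Vdash\chi,\Pi$, then $[\chi]\le x$.
\item[$(ii)$] $\Gamma\dom x$ iff $\Pi,\Gamma\Vdash\Sigma$.
\item[$(iii)$] If $\Gamma\dom x$ and $\Gamma'\dom x'$, then $\Gamma,\Gamma'\dom x+x'$.
\item[$(iv)$] For proper $\chi$, we have $\chi\dom x$ iff $[\chi]\ge x$.
\item[$(v)$] Suppose $x\le[\theta]$ for a formula value $[\theta]$ in the level of $x$. If $\phi,\psi\dom x$ and $\phi*\psi\in\Phi$, then $\phi*\psi\dom x$.
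\end{itemize}
\end{lem}
\begin{proof}
$(i)$ The first claim is a case of \eqref{eq:basic}. The second is trivial if $\chi$ is not proper. Otherwise $x+[\Pi]\ge[\chi]+[\Pi]$, and Lemma \ref{lem:arith}$(i)$ applies.

$(ii)$ The direction from left to right is immediate. For the converse, assume $x\ne0$, let $\Lambda$ be proper, and let $[\Lambda]+x\ge[\Delta]$. By $(mix)$, we may assume that $\Delta$ is proper. Adding $[\Pi]$ to the inequality gives $\Lambda,\Sigma\Vdash\Pi,\Delta$. By Lemma \ref{lem:cut}, we get $\Lambda,\Gamma,\Pi\Vdash\Pi,\Delta$. By $(can)$, either $\Lambda,\Gamma\Vdash\Delta$, as required, or $[\Pi]=[\Pi]+[\Delta]$.

In the latter case, adding $x$ gives $\Sigma\Vdash\Sigma,\Delta$, and Lemma \ref{lem:cut} gives $\Pi,\Gamma\Vdash\Sigma,\Delta$. By $(split)$, either $\Pi\Vdash\Sigma$ or $\Gamma\Vdash\Delta$. The first is impossible, because $[\Pi]<[\Pi]+x$ by Lemma \ref{lem:arith}$(iii)$. So $\Gamma\Vdash\Delta$, and we apply $(w)$.

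$(iii)$ The union of representations of $x$ and $x'$ represents $x+x'$. Use $(ii)$ and $(mix)$.

$(iv)$ By $(ii)$, we have $\chi\dom x$ iff $[\Pi]+[\chi]\ge[\Pi]+x$. Now cancel $[\Pi]$.

$(v)$ Let $(\Pi',\Sigma')$ represent $[\theta]\mon x$. Then $\Sigma'\Vdash\Pi'$. Moreover, $[\Sigma']+x=[\theta]+[\Pi']$ and $\ell([\Sigma'])\le\ell(x)$, so $(\Sigma',\{\theta\}\cup\Pi')$ represents $x$. By $(ii)$, we have $\Sigma',\phi,\psi\Vdash\theta,\Pi'$. The rule $(L*)$ gives $\Sigma',\phi*\psi\Vdash\theta,\Pi'$, and we apply $(ii)$ again.
\end{proof}

Give a level of $M$ a cap exactly when it has a greatest formula value, and take that value as the cap. Consider the following condition, which is automatic for finite $\Phi$:
\begin{itemize}
\item[$(\star)$] there is a greatest formula value, and the formula values are cofinal in every uncapped level.
\end{itemize}
Under $(\star)$, $M$ is a capped monoid. Its chain $A$ contains every $[\phi]$, and every nonzero element of $A$ is bounded by a formula value of its own level. Let $v$ be a valuation in $A$ with $v(p)=[p]$ for the atoms $p\in\Phi$.

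\begin{lem}\label{lem:truth}
Assume $(\star)$. Then $[\chi]\le v(\chi)$ and $\chi\dom v(\chi)$ for every $\chi\in\Phi$. Moreover, $H$ is false under $v$.
\end{lem}
\begin{proof}
We use induction on $\chi$. Parts $(i)$--$(v)$ refer to Lemma \ref{lem:rep}. Put $x=v(\chi)$, and let $(\Pi,\Sigma)$ represent $x$. By $(i)$ and $(ii)$, the first claim follows from $\Sigma\Vdash\chi,\Pi$, and the second from $\Pi,\chi\Vdash\Sigma$. The second claim is trivial if $x=0$.

For atoms, use $(iv)$. The constant $\top$ is not proper, so $[\top]=0$. For $\chi=\bot$, the element $x$ is the greatest formula value $[\theta]$. Thus $[\bot]\le x$, and the axiom $\bot\To\theta$ gives $\bot\dom x$, using the representation $(\varnothing,\{\theta\})$.

Now let $\chi$ have immediate subformulas $\phi$ and $\psi$, with values $a$ and $b$.

\smallskip\noindent$\circ$ \emph{Conjunction and disjunction.} If $x=\max(a,b)$, then $\Sigma\Vdash\phi,\Pi$ and $\Sigma\Vdash\psi,\Pi$, and also $\Pi,\phi\Vdash\Sigma$ or $\Pi,\psi\Vdash\Sigma$. Apply $(R\wedge)$ and $(L\wedge)$. If $x=\min(a,b)$, then at least one of the first two sequents holds, and both of the last two hold. Apply $(R\vee)$ and $(L\vee)$.

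\smallskip\noindent$\circ$ \emph{Implication.} Here $x=b\mon a$. We have $\Sigma\Vdash\Pi$. Since $\phi\dom a$ and $[\Sigma]+a\ge b+[\Pi]\ge[\psi]+[\Pi]$, we also have $\Sigma,\phi\Vdash\psi,\Pi$. So $(R{\to})$ gives the first claim.

For the second claim, assume $a<b$. Let $(\Pi_1,\Sigma_1)$ and $(\Pi_2,\Sigma_2)$ represent $a$ and $b$. By the induction hypothesis, $\Sigma_1\Vdash\phi,\Pi_1$ and $\Pi_2,\psi\Vdash\Sigma_2$. By $(L{\to})$,
\[
\Sigma_1,\Pi_2,\phi\to\psi\Vdash\Pi_1,\Sigma_2.
\]
As $a+x=b$ and $\ell(a)\le\ell(b)=\ell(x)$, the pair $(\Sigma_1\cup\Pi_2,\Pi_1\cup\Sigma_2)$ represents $x$. Apply $(ii)$.

\smallskip\noindent$\circ$ \emph{Fusion.} Here $x=\fl{a+b}$. Let $(\Pi',\Sigma')$ represent $a+b$. Then $\Sigma'\Vdash\phi,\psi,\Pi'$, so $(R*)$ and $(i)$ give $[\chi]\le a+b$. Since $[\chi]\in A$, we get $[\chi]\le x$. By $(iii)$, we have $\phi,\psi\dom a+b\ge x$. If $x\ne0$, then $(v)$ gives $\chi\dom x$.

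\smallskip
Finally, suppose a component $\Gamma\To\Delta$ of $H$ is true. By $(iii)$, we have $\Gamma\dom v(\Gamma)\ge v(\Delta)\ge[\Delta]$. Hence $\Gamma\Vdash\Delta$, contrary to the choice of $\Vdash$.
\end{proof}

\begin{thm}\label{thm:GBL}
$\GBL$ is an additive calculus for $\BL$. In particular, it proves ${}\To\phi$ iff $\phi\in\BL$. It has the subformula property, and the cut rule
\[
\frac{\Gamma\To p,\Delta\qquad\Pi,p\To\Sigma}{\Gamma,\Pi\To\Delta,\Sigma}
\]
is admissible in it.
\end{thm}
\begin{proof}
Soundness is Lemma \ref{lem:sound}. For completeness, apply Lemma \ref{lem:truth} to an unprovable $H$, taking $\Phi$ to consist of $\bot$ and the subformulas of $H$. The cut rule is sound by monotonicity, and hence admissible.
\end{proof}

\section{Additive Calculi for the Extensions}

We use two further semi-analytic rules, both clearly sound:
\[
\rl{{}\To\bot}{{}\To p}{\bot}\qquad\qquad\rl{{}\To p*p}{{}\To p}{sq}
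\]

\begin{exam}
The chains of $\mathsf{SBL}=\BL+\neg(p\wedge\neg p)$ are those in which $\bot$ is the only element of the highest level. Add to $\GBL$ the rule $(\bot)$ and the axiom $p\To\bot\mid\bot\To\bot,p$, which is sound for $\mathsf{SBL}$. Take $\Phi$ finite in Subsection \ref{sub:compl}. The new rule makes $\bot$ proper, and the axiom makes $[\bot]$ the only formula value in the highest level. So $[\bot]$ generates the group of that level, and the countermodel is an $\mathsf{SBL}$-model. We obtain an additive calculus for $\mathsf{SBL}$.
\end{exam}

In general, the idea is that an axiom can fail in the countermodel only because of a bounded number of multisets, and a single rule can mention all of them.

\begin{thm}\label{thm:ext}
Every finitely axiomatizable extension $L$ of $\BL$ has a semi-analytic additive calculus.
\end{thm}
\begin{proof}
Let $L=\BL+\alpha$. Suppose $\alpha$ has the atoms $p_1,\dots,p_m$, and has $s$ occurrences of atoms and constants. An \emph{item} is $\bot$, a context $\Pi_j$ or $\Sigma_j$, or a formula $q_j$ or $q_j*q_j$, where $1\le j\le m$. A \emph{test} is a meta-sequent with at most $3s$ items on each side, counted with repetition. A \emph{test rule} has some of the tests as its premises, and the set of all other tests as its conclusion. There are finitely many test rules. Let $G$ consist of $\GBL$, $(\bot)$, $(sq)$, and all semi-analytic test rules that are sound for $L$.

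Only completeness needs proof. Let $H$ be unprovable in $G$. Let $\Phi$ be the least set that contains $\bot$ and the formulas of $H$, and is closed under subformulas and under $\phi\mapsto\phi*\phi$. We use the construction of Subsection \ref{sub:compl}.

\smallskip\noindent$\circ$ \emph{Condition $(\star)$ holds.} By $(\bot)$, the formula $\bot$ is proper, and by its axiom $[\bot]$ is the greatest formula value. Let $[\phi]$ be a formula value in an uncapped level. By $(sq)$, the formula $\phi*\phi$ is proper. Lemma \ref{lem:rep}$(iii)$--$(v)$ and the rule $(R*)$ give
\[
\min(2[\phi],[\theta])\le[\phi*\phi]\le2[\phi]
\]
for every formula value $[\theta]$ in this level. So $[\phi*\phi]$ lies in the level. As the level is uncapped, we can choose $[\theta]>[\phi*\phi]$, which gives $[\phi*\phi]=2[\phi]$. Thus all $2^k[\phi]$ are formula values. Every element of the level is bounded by a finite sum of formula values of the level, so these values are cofinal.

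By Lemma \ref{lem:truth}, $H$ is false in the resulting model. Also, $[\chi]=v(\chi)$ for proper $\chi$, by Lemmas \ref{lem:truth} and \ref{lem:rep}$(iv)$.

\smallskip\noindent$\circ$ \emph{The chain $A$ validates $\alpha$.} Suppose $\alpha$ has a nonzero value under $p_j\mapsto x_j$. For each $j$, instantiate $\Pi_j,\Sigma_j$ by nonempty proper multisets and $q_j$ by a proper formula $\theta_j$, all with values in one level, such that $x_j=[\Sigma_j]-[\Pi_j]$. If $x_j=0$, use $\bot$ for all three. If the level is capped, choose $[\theta_j]$ to be its cap. Otherwise, use $(\star)$ to choose $[\theta_j]$ at least twice as large as every value that a subformula of $\alpha$ takes in this level.

Let $R$ be the test rule whose premises are the tests that hold under this substitution. For every item $z$, the test ${}\To z$ is in the conclusion, so $R$ is semi-analytic. By Lemma \ref{lem:max}, $R$ is not in $G$. Hence it is not sound for $L$. So there are an $L$-model $M'$, with chain $A'$, and an instance of $R$ in which exactly the premises are true among the tests. Write $z'$ for the value of the item $z$ there.

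All comparisons between sums of at most $3s$ items now have the same outcome in $M$ and $M'$. In particular, the items are nonzero in $M'$. By Lemma \ref{lem:arith}$(iii)$, their levels compare as in $M$. Call an integer combination of items of one level a \emph{form}, and call the sum of the absolute values of its coefficients its \emph{weight}. A form of weight at most $3s$ has the same sign in both models. Therefore $x_j'=\Sigma_j'-\Pi_j'$ satisfies $0\le x_j'\le q_j'$, and so belongs to $A'$.

We claim that if a subformula of $\alpha$ has $r$ occurrences of atoms and constants, then its values under $p_j\mapsto x_j$ and $p_j\mapsto x_j'$ are given by the same form, of weight at most $2r$. This is clear for atoms and constants. For $\wedge,\vee,\to$, the result is $0$, one of the two arguments, or their difference. The choice depends only on levels and on signs of forms of weight at most $2s$, so it is the same in both models.

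For fusion, the sum of the two arguments is likewise given by a common form. If it is nonzero, it lies in the level of an item $z$ that is $\bot$ or some $q_j$. It compares with $z$ in the same way in both models, as $2s+1\le3s$. If the sum is at most $z$, neither model truncates it. Otherwise, by the choice of $\theta_j$, the item $z$ is a cap in $M$. Then $z'$ is a cap in $M'$. This is clear for $\bot$, and for $q_j$ it follows because the test $q_j\To q_j*q_j$ is true in both models. So the fusion is given by $z$ in both, and the claim is proved.

It follows that $\alpha$ has a nonzero value in the $L$-chain $A'$, a contradiction. Hence $H$ is false in an $L$-model.
\end{proof}

\section{Standard Calculi}

In this section, we use the standard reading. We first treat the logics that are not potent, and then the potent ones.

\subsection{Non-existence}

Let $V$ be a nontrivial totally ordered abelian group. Let $\mathbb P(V)$ be the chain with an uncapped level over $V$, below a level containing only $\bot$. Let $\mathbb C(V)$ be the chain with one level over the lexicographic product $\mathbb Z\times V$, with cap $\bot=(1,0)$. In both, the elements $g\ge0$ of $V$ are called \emph{small}. The other elements are \emph{large}. They are $\bot$ in $\mathbb P(V)$, and $\bot-g$ with $g\ge0$ in $\mathbb C(V)$.

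The definition of a calculus for $L$ does not require its rules to be sound. We first show that they are sound in one of these two families of chains.

\begin{lem}\label{lem:adm}
Let $G$ be a standard calculus for an extension $L$ that is not potent. There is $\mathbb K\in\{\mathbb P,\mathbb C\}$ with the following property, for every lexicographically ordered $V=\mathbb Z^d$. Assign elements of $\mathbb K(V)$ to the atoms of a rule of $G$, and finite multisets of elements to its contexts, respecting the single-conclusion restriction if there is one. If all premises are true, then so is the conclusion.
\end{lem}
\begin{proof}
Call an element $b$ of a chain \emph{free} if $b^n\ne b^{n+1}$ for all $n$. Then $b\neq0$, and no multiple of $b$ reaches a cap. So $b$ generates a copy of $\mathbb C(\mathbb Z)$ if it is in the highest level, and a copy of $\mathbb P(\mathbb Z)$ otherwise, with $b$ corresponding to the integer $1$. By compactness, some $L$-chain has a free element. Choose $\mathbb K$ accordingly, so that $\mathbb K(\mathbb Z)$ is an $L$-chain. Let $\tau(p)$ be $\neg\neg p$ if $\mathbb K=\mathbb C$, and $\neg\neg p\to p$ if $\mathbb K=\mathbb P$. A free element $b$ generates $\mathbb K(\mathbb Z)$ exactly when $\tau(b)$ is not true.

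A counterexample to the lemma depends on the signs of finitely many elements of $V$. Some homomorphism $V\to\mathbb Z$ preserves these signs, so we may assume $V=\mathbb Z$. Every element of $\mathbb K(\mathbb Z)$ is the value of a formula in the atom $p$ at $p=1$. The assignment therefore comes from a substitution $\sigma$ of such formulas.

Let $\pi_i(p)$ be the disjunction of the formulas $I(S)$, for $S$ in the $i$-th premise $\sigma(H_i)$. By assumption, $\pi_i$ is true at $p=1$. Hence it is true at every free element of a $\BL$-chain at which $\tau$ is not true. By compactness, there is $n$ such that all the formulas
\[
(p^n\to p^{n+1})\vee\tau(p)\vee\pi_i(p)
\]
are valid in all $\BL$-chains. Let $H'$ consist of ${}\To p^n\to p^{n+1}$ and ${}\To\tau(p)$. Then $G$ proves every $H'\mid\sigma(H_i)$, and hence $H'\mid\sigma(H_0)$. This hypersequent is therefore true in $\mathbb K(\mathbb Z)$ at $p=1$. As $H'$ is false there, $\sigma(H_0)$ is true.
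\end{proof}

We next construct the valid sequents. Fix $N\ge4$, and let $i$ range over $0,\dots,N-1$, with addition modulo $N$. Take atoms $p_i,q_i,a_i,b_i,c_i,d_i$ and one more atom $e$. The $i$-th \emph{block} consists of the four \emph{triples}
\[
(a_i,p_i,b_i),\qquad(b_i,q_{i+1},d_i),\qquad(a_i,q_i,c_i),\qquad(c_i,p_{i+1},d_i),
\]
except that the last triple of block $0$ is $(c_0,p_1,e)$. For a triple $(u,s,w)$, put
\[
\delta(u,s,w)=(u\to s)\wedge(w\to u)\wedge((u\to w)\leftrightarrow s).
\]
Identifying atoms with their values, this formula says that $s\le u\le w$ and $s=w\mon u$. Thus it is true iff
\begin{equation}\label{eq:delta}
w=u+s,\qquad s\le u,\qquad\text{and}\qquad s=0\ \text{ or }\ \ell(s)=\ell(u).
\end{equation}

\begin{lem}\label{lem:valid}
There is a multiset $\Gamma_N$ of formulas $\delta(u,s,w)$ such that the sequent $S_N=(\Gamma_N,e\To d_0)$ satisfies $I(S_N)\in\BL$.
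\end{lem}
\begin{proof}
Suppose all the formulas $\delta$ are true in a model. By \eqref{eq:delta}, the nonzero values of the atoms of one block lie in one level, so we can compute in its group. Put $t_i=q_i-p_i$. For $i\ne0$, block $i$ gives $a_i+p_i+q_{i+1}=d_i=a_i+q_i+p_{i+1}$, so $t_i=t_{i+1}$. Going around the cycle, we get $t_1=t_0$. Block $0$ now gives $d_0-e=t_1-t_0=0$. Hence $e\to d_0$ is true, and Theorem \ref{thm:hajek} applies.
\end{proof}

This argument carries the difference $q_i-p_i$ around the cycle, but no triple contains both $p_i$ and $q_i$. We exploit this by breaking one equation slightly, and showing that a local proof cannot detect which one is broken.

Let $V$ be the free abelian group on $h_0,\dots,h_{N-1},\xi_0,\dots,\xi_{N-1},t,\eta$, ordered lexicographically, with earlier generators dominant. For $1\le j\le N-1$, let $t_i^j=t+\eta$ if $1\le i\le j$, and $t_i^j=t$ otherwise. Then
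\begin{equation}\label{eq:twist}
t_{i+1}^j-t_i^j\ \text{ equals $\eta$ if $i=0$, equals $-\eta$ if $i=j$, and equals $0$ otherwise.}
\end{equation}
For $\mathbb K\in\{\mathbb P,\mathbb C\}$, define a valuation $v_j$ in the small elements of $\mathbb K(V)$ by
\begin{gather*}
p_i=\xi_i,\qquad q_i=\xi_i+t_i^j,\qquad a_i=h_i,\\
b_i=a_i+p_i,\qquad c_i=a_i+q_i,\qquad d_i=b_i+q_{i+1},\qquad e=c_0+p_1.
\end{gather*}
By \eqref{eq:twist}, we have $v_j(w)=v_j(u)+v_j(s)$ for every triple $(u,s,w)$ outside block $j$. Also $v_j(d_0)=v_j(e)+\eta$.

Call a formula \emph{local} if its atoms lie in one triple. For each local $\phi$, fix such a triple $(u,s,w)$, and call its block the \emph{block of $\phi$}. Let $\hat v_j(\phi)$ be the value of $\phi$ when $u,s,w$ receive the values $v_j(u)$, $v_j(s)$ and $v_j(u)+v_j(s)$. Thus $\hat v_j(\phi)=v_j(\phi)$ unless $j$ is the block of $\phi$.

For every $j$, the pair $v_j(u),v_j(s)$ is the ordered basis of a copy of the lexicographic group $\mathbb Z^2$. Hence there are integers $m,n$, independent of $j$, with the following properties. Either $m>0$, or $m=0$ and $n\ge0$. Moreover, putting
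\[
g_j(\phi)=m\,v_j(u)+n\,v_j(s),
\]
either $\hat v_j(\phi)=g_j(\phi)$ for all $j$, or $\hat v_j(\phi)=\bot-g_j(\phi)$ for all $j$. We call $\phi$ small or large accordingly. In $\mathbb P(V)$, a large formula has $m=n=0$. A sequent of local formulas is evaluated under $\hat v_j$ by giving each of its formulas $\phi$ the value $\hat v_j(\phi)$.

\begin{lem}\label{lem:stable}
A sequent $\Gamma\To\Delta$ of local formulas is either true under all but at most one of the $\hat v_j$, or false under all but at most one of them.
\end{lem}
\begin{proof}
We first show that either the truth of the sequent does not depend on $j$, or it is equivalent to $D_j\ge0$, where
\[
D_j=g_j(\phi_1)+\dots+g_j(\phi_r)-g_j(\phi_0)
\]
for fixed local formulas $\phi_0,\dots,\phi_r$.

In $\mathbb C(V)$, the sequent is true iff the values of the members of $\Gamma$ and of the negations of the members of $\Delta$ add up to at least $\bot$. This fails if no summand is large, holds if two are large, and has the stated form if exactly one is large. In $\mathbb P(V)$, the sequent is true if $\Gamma$ has a large member. Suppose it has none. If $\Delta$ is a single small formula, we get the stated form. Otherwise the succedent is interpreted by $\top$ or $\bot$, independently of $j$, and this decides the sequent.

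The valuations $v_j$ differ only in the $\eta$-coordinate. So if $D_j$ has any other nonzero coordinate, its sign is independent of $j$. Assume it has none, and let $i$ be the block of $\phi_0$.

For $i'\ne i$, the $h_{i'}$-coordinate is zero in $g_j(\phi_0)$ and nonnegative in all other terms. So it is zero in every term. Hence, if the block of $\phi_k$ is not $i$, then $g_j(\phi_k)=n\,v_j(s)$, where $n\ge0$ and $s$ is one of the atoms $p_{i'},q_{i'}$. Next, for $i'\notin\{i,i+1\}$, the $\xi_{i'}$-coordinate is zero on all atoms of block $i$ and nonnegative in the remaining terms. So those remaining terms with $n>0$ have $s\in\{p_i,q_i,p_{i+1},q_{i+1}\}$.

Therefore $D_j$ is a fixed integer combination of the values of the atoms of block $i$, and hence of $h_i,\xi_i,\xi_{i+1},t_i^j,t_{i+1}^j$. All its coordinates except the $\eta$-coordinate vanish. Thus $D_j=c\,(t_{i+1}^j-t_i^j)$ for a fixed integer $c$. By \eqref{eq:twist}, this is the same for all $j\ne i$.
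\end{proof}

\begin{thm}\label{thm:neg}
Let $L$ be an extension of $\BL$ that is not potent, and let $G$ be a single- or multi-conclusion standard calculus for $L$. For all sufficiently large $N$, the sequent $S_N$ is provable in $G$ but has no local proof. In particular, $G$ is not semi-analytic.
\end{thm}
\begin{proof}
The sequent is provable by Lemma \ref{lem:valid}. Take $\mathbb K$ from Lemma \ref{lem:adm}. Let $r$ bound the number of meta-sequents plus the number of formulas in each rule of $G$, and let $N>r+3$. Call a sequent of local formulas \emph{good} if it is true under all but at most one $\hat v_j$. All formulas in a local proof of $S_N$ are local. We show by induction that every hypersequent in such a proof has a good component.

Consider an instance of a rule, with substitution $\sigma$. If its side part has a good component, we are done. Otherwise each premise has a good active component. By Lemma \ref{lem:stable} and the choice of $N$, there is an index $j$ such that:
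\begin{itemize}
\item each active component is true under $\hat v_j$ iff it is good;
\item $j$ is not the block of $\sigma(\mu)$ for any formula $\mu$ of the rule.
\end{itemize}
Assign to each atom $p$ of the rule the element $v_j(\sigma(p))$. Assign to each context the multiset of the $\hat v_j$-values of the formulas substituted for it. A formula $\mu$ of the rule then has the value $v_j(\sigma(\mu))=\hat v_j(\sigma(\mu))$. So a meta-sequent of the rule is true under this assignment iff its instance is good. By Lemma \ref{lem:adm}, the conclusion has a good component. The same argument covers axioms.

However, $S_N$ is not good. By \eqref{eq:delta}, every member of $\Gamma_N$ has the value $0$ under every $\hat v_j$. The block of $e$ and of $d_0$ is $0$, so $\hat v_j(e)=v_j(e)<v_j(d_0)=\hat v_j(d_0)$. Thus $S_N$ is false under every $\hat v_j$.
\end{proof}

\subsection{Potent logics}

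\begin{thm}\label{thm:potent}
Every potent finitely axiomatizable extension $L$ of $\BL$ has a semi-analytic single-conclusion standard calculus.
\end{thm}
\begin{proof}
Let $L=\BL+\alpha$, where $\alpha$ has $m$ atoms, and let $p^n\to p^{n+1}\in L$. In an $L$-chain, every level has a cap $c$, and $nx\ge c$ for each element $x$ of the chain in that level. These elements are closed under positive differences, so they are $c/d,2c/d,\dots,c$ for some $d\le n$. The \emph{height} $x/c$ thus lies in the finite set $D=\{k/d\mid1\le k\le d\le n\}$. We give $0$ the height $0$. Heights are defined in the same way in any chain with finitely many elements in each level.

The \emph{type} of a tuple containing $\bot$ records the heights of its entries and how their levels compare. The subalgebra generated by the tuple meets just the levels of its entries. In each, it consists of the elements whose heights lie in the group generated by $1$ and the heights of the entries in that level. Hence tuples of the same type generate isomorphic subalgebras, by an isomorphism matching their entries.

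The pairs $(\bot,x)$ in $L$-chains have finitely many types, and elements of different heights satisfy different equations in one variable. So there is a finite set $T$ of one-variable formulas such that the height of $x$ is determined by which $\tau(x)$, for $\tau\in T$, are true. Moreover, $\ell(y)\le\ell(x)$ iff $nx\ge y$.

Put $r=\max(3,n+1,m|D|)$. A \emph{shape} is the tuple $(\bot,\top,p_1,\dots,p_r)$, or a tuple $(\bot,p,q,p\circ q)$ for a binary connective $\circ$. The \emph{tests} of a shape are the sequents ${}\To\tau(\mu)$, for $\tau\in T$ and entries $\mu$, together with all single-conclusion sequents of entries with at most $n$ formulas in the antecedent. In an $L$-model, the true tests determine the type. Write $\sharp\phi$ for the sequent ${}\To\phi\wedge\bot$, which is never true. Let $G$ consist of $(w)$, the rules
\[
\frac{\sharp p}{\Gamma,p\To\Delta}\qquad\frac{\sharp p}{\Gamma\To p}\qquad\frac{\sharp p}{\sharp(p\circ q)}\qquad\frac{\sharp q}{\sharp(p\circ q)},
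\]
and all rules of the following form that are sound for $L$. The premises are some tests of a shape. The conclusion consists of its other tests and the sequents $\sharp\mu$ for its non-constant entries $\mu$. Then $G$ is finite, semi-analytic and sound.

Let $H$ be unprovable, and apply Lemma \ref{lem:max} to all single-conclusion sequents. Let $\Phi$ consist of $\bot$, $\top$ and the subformulas of $H$. By the displayed rules, $\sharp\phi$ does not hold for any subformula $\phi$ of $H$. Consider an instance of a shape whose non-constant entries are sent to such subformulas. The rule whose premises are the tests that hold is not in $G$, and hence is not sound. So this instance has a \emph{realization}: an assignment to the shape in an $L$-chain that makes exactly these tests true.

The tests that hold therefore give each $\phi\in\Phi$ a height. Since $r\ge3$, they also give a total preorder on $\Phi$ comparing levels, with $\bot$ in the highest class and the formulas of height $0$ forming the lowest. Build a chain $A$ with one level for each class other than the lowest. Its group is the subgroup of $\mathbb Q$ generated by $1$ and the heights in that class, and its cap is $1$. Let $u(\phi)\in A$ have the level and the height of $\phi$.

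The image under $u$ of each instance above has the same type as its realization. Hence $u$ respects the constants and connectives on $\Phi$, and extends to a valuation. Any $m$ elements of $A$ lie in a subalgebra generated by at most $m|D|$ values $u(\phi)$, one for each height in each level concerned. This subalgebra embeds in an $L$-chain, so $A$ validates $\alpha$.

Finally, suppose a component $\Gamma\To\Delta$ of $H$ is true under $u$. Any $n$ elements of $A$ in one level add up to at least its cap. So $\Gamma_0\To\Delta$ is true for some $\Gamma_0\subseteq\Gamma$ with at most $n$ members. This sequent is an instance of a test that is true in a realization, so it holds. By $(w)$, the sequent $\Gamma\To\Delta$ holds, a contradiction.
\end{proof}

\section{Applications}

Theorems \ref{thm:ext}, \ref{thm:neg} and \ref{thm:potent} together give the classification.

\begin{cor}
Let $L$ be a finitely axiomatizable extension of $\BL$. Then $L$ has a semi-analytic additive calculus. It has a semi-analytic standard calculus iff it is potent.
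\end{cor}

On the positive side, we also obtain calculi for fragments and for individual t-norms.

\begin{cor}
For any set of connectives and constants, the corresponding rules and axioms of $\GBL$, together with those that mention no logical symbol, form a cut-free calculus for that fragment of $\BL$. The logic of every continuous t-norm has a semi-analytic additive calculus.
\end{cor}
\begin{proof}
The first claim follows from Theorem \ref{thm:GBL} and the subformula property. For the second, these logics are finitely axiomatizable \cite{EGM}, so Theorem \ref{thm:ext} applies.
\end{proof}

On the negative side, the next corollary shows that the calculi for $\Luk$ and $\mathsf P$ in \cite{MOG,MOGP}, like $\GBL$, had to depart from the standard reading.

\begin{cor}
The following logics have no standard calculus, single- or multi-conclusion, in which every provable sequent has a local proof: $\BL$, $\mathsf{SBL}$, $\Luk$, $\mathsf P$, and the logic of every continuous t-norm other than the minimum. In particular, they have no standard calculus with the subformula property, with or without analytic cuts.
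\end{cor}
\begin{proof}
Neither $\Luk$ nor $\mathsf P$ is potent, and $\BL\subseteq\mathsf{SBL}\subseteq\mathsf P$. A continuous t-norm other than the minimum has a \L ukasiewicz or a product summand \cite[Section 2.1]{Haj}, so its logic is not potent either. Apply Theorem \ref{thm:neg}.
\end{proof}

\section{Conclusion and future work}

Basic logic has a small cut-free hypersequent calculus, and finitely many further rules capture any of its finitely axiomatizable extensions. The essential feature is that a sequent can compare two sums. Under the standard reading, this ability is missing, and outside the potent logics no finite set of semi-analytic rules can replace it.

Several questions remain. Our proof of cut admissibility is semantic. It gives neither a reduction procedure nor a bound on the size of cut-free proofs, and we have not designed a terminating variant of $\GBL$. The calculi of Theorems \ref{thm:ext} and \ref{thm:potent} are large and serve to establish existence. We do not know whether Theorem \ref{thm:ext} holds with the strict subformula property. It would also be interesting to know whether the method of Theorem \ref{thm:neg}, which does not use interpolation, extends to nested or display calculi.

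\end{document}
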